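\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\av}[1]{\left[#1\right]_N}

\begin{document}

\title{Error of the conformal-map method for relativistic quantum billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conformal-map method (CMM) proposed in [H. Xu {\it et al.}, Phys. Rev. Lett. {\bf 110}, 064102 (2013)] for neutrino billiards was shown in [B. Dietz, arXiv:2504.15055] to violate the Dirac equation and the boundary condition. Its eigenvalues were nevertheless found to lie close to the exact ones. We determine the error of the method for every smooth conformal image $w(\DD)$ of the unit disk. Unless $w'$ is constant, the product of the first $n$ CMM eigenvalues is too small for every $n$. In units of the mean level spacing, the error of the individual levels is bounded over the whole spectrum, and its mean is exactly $\gamma=(16\pi)^{-1}\int_\DD|w''/w'|^2$. Thus the CMM changes the constant term of the Weyl formula and produces no perimeter term. The deviations from $\gamma$ are bounded in terms of the classical dynamics. If this is ergodic, almost all levels are displaced by asymptotically the same amount, so that the spacing statistics are correct. We also obtain the mean-square violation of the Dirac equation and evaluate $\gamma$ in closed form for the Africa billiard.
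\end{abstract}
\maketitle

\section{Introduction}
Billiards are standard models of quantum chaos, because their shape alone decides whether the classical motion is regular or chaotic. A nonrelativistic quantum billiard (QB) is described by the Helmholtz equation with the Dirichlet boundary condition (BC). Its relativistic counterpart is the neutrino billiard (NB) of Berry and Mondragon~\cite{BM}, in which a massless Dirac particle is confined by an infinite mass outside the domain.

Statistical studies of these systems require long sequences of levels, each known to a fraction of the mean spacing. For NBs they can be computed with the boundary-integral method~\cite{BM}. For QBs one may also use Robnik's conformal-map method (CMM)~\cite{Robnik,BR}, which maps the billiard to a disk and expands in the eigenfunctions of the disk. Xu {\it et al.}~\cite{Xu} carried this prescription over to NBs, and it has been used to study relativistic scars~\cite{Xu,Huang}.

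Dietz~\cite{Dietz} showed that the spinors produced in this way satisfy neither the Dirac equation nor the BC; see also the review~\cite{Review}. For the eigenvalues she gave numerical evidence. They differ from the exact ones, but only slightly for the Africa billiard, and a fit to their counting function gave a perimeter term, which NBs do not have. This leaves open whether the eigenvalues are wrong for every shape, how large their error is in the semiclassical limit, and whether it affects the spectral statistics. We are not aware of any earlier estimate of this error.

We prove in this work that the CMM spectrum is wrong for every nontrivial map, that its error stays on the scale of one mean spacing at all energies, and that the mean error is an explicit integral. For ergodic billiards we prove that the spacing statistics are unaffected.

Several ingredients come from earlier work. The conformal covariance of the Dirac operator is classical~\cite{Hitchin} and has been used for NBs, e.g., in Ref.~\cite{AQ}. Projections onto positive energies are familiar from the no-pair Hamiltonians of atomic physics~\cite{BrownR,MS}. Integrating the Hellmann--Feynman formula and then averaging over levels is the strategy of Rudnick, Wigman and Yesha~\cite{RWY} for Robin billiards, whose mean level shift had been found in Ref.~\cite{Sieber}. The averaging adapts the methods of quantum ergodicity~\cite{GL,ZZ}. The main new step is an interpolation between the NB and the CMM along which the derivatives of all squared levels are uniformly bounded and can be evaluated asymptotically.

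\section{Review of neutrino billiards and of the CMM\label{Rev}}
Let $w$ be a conformal map of the unit disk $\DD$ onto a domain $\Omega$ of area $\cA$. We assume that $w$ extends to a smooth diffeomorphism of the closures, which covers the polynomial shapes of Refs.~\cite{Xu,Dietz}. With $\hbar=c=1$ the NB is defined by
\be
H=-i\bs\cdot\nabla=-2i\begin{pmatrix}0&\partial\\ \bar\partial&0\end{pmatrix},\qquad \psi_2=ie^{i\alpha}\psi_1\ \text{ on }\partial\Omega,
\label{BC}
\ee
where $e^{i\alpha}$ is the outward normal. On the spinors of Sobolev class $H^1$ that obey the BC, $H$ is self-adjoint with compact resolvent~\cite{BFSV}. The map $\psi\mapsto\sigma_x\bar\psi$ reverses the sign of $H$. The positive eigenvalues $k_1\le k_2\le\dots$ obey the Weyl law $\cA k_n^2/(4\pi n)\to1$; see Ref.~\cite{BM} and Lemma 5.2 of Ref.~\cite{Zhang}.

We write $D$ for the operator~(\ref{BC}) of the unit disk, acting in $\cH=L^2(\DD;\mathbb C^2)$. Scalar products are antilinear in the first argument. A zero mode of $D$ would have a holomorphic component $\phi_1$ and an antiholomorphic one $\phi_2$ with $\phi_2=iz\phi_1$ on the circle, so there is none. The positive eigenvalues $\kappa_1\le\kappa_2\le\dots$ of $D$ are the positive roots of $J_{m+1}(\kappa)=J_m(\kappa)$, $m\in\mathbb Z$. We denote their orthonormal eigenspinors by $\Phi_j$ and the projection onto their span by $P$, and set $Q=1-P$ and $K=D^{-1}P$.

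Write $w'=\rho e^{i\theta}$ and $s=\ln\rho$. For a spinor $\psi$ on $\Omega$ put
\be
\phi_1=(w')^{1/2}\,\psi_1\circ w,\qquad \phi_2=\overline{(w')^{1/2}}\,\psi_2\circ w .
\label{Spin}
\ee
By the chain rule $D\phi$ is $\rho$ times the transform of $H\psi$. Since $e^{i\alpha}=ze^{i\theta}$, the BC on $\partial\Omega$ becomes that of the disk. The map $\psi\mapsto\rho^{1/2}\phi$ is unitary, and we use it to identify $L^2(\Omega;\mathbb C^2)$ with $\cH$. Then
\be
H=\rho^{-1/2}D\rho^{-1/2}.
\label{Cov}
\ee
Smooth scalar functions preserve $\dom H=\dom D$. With the gradient taken in $\Omega$ we have, for smooth $F$,
\be
[H,F(s)]=-2iF'(s)V,\qquad [D,F(s)]=-2i\rho F'(s)V,\qquad V=\tfrac12\bs\cdot\nabla s .
\label{Comm}
\ee

The CMM~\cite{Xu,Dietz} expands a spinor as $\chi=\sum_{j\le J}c_j\Phi_j$ and solves
\be
\kappa_j^2c_j=q^2\sum_{l\le J}\langle\Phi_j,\rho^2\Phi_l\rangle\,c_l .
\label{CMM}
\ee
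This is the sum of the equations for the two spinor components in Ref.~\cite{Dietz}. Note that the basis contains only the positive-energy states. The numbers $1/q$ are the nonzero singular values of $\rho K_J$, where $K_J$ is the truncation of $K$. As $J\to\infty$, $K_J^2$ increases to $K^2$ and converges in norm. Hence the $n$th solution of Eq.~(\ref{CMM}) decreases to a limit $q_n$, and $1/q_n$ is the $n$th singular value of $\rho K$. We study these converged levels. Their eigenfunctions $\chi_n\in P\cH$ solve $D^2\chi_n=q_n^2P\rho^2\chi_n$, and we choose the $\rho\chi_n$ orthonormal.

The spinor $\chi_n$ obeys the BC of the disk. The BC of the NB is restored by a phase,
\be
\tilde\psi_n\circ w=\mathrm{diag}(e^{-i\theta/2},e^{i\theta/2})\,\chi_n .
\ee
Under our identification $\tilde\psi_n=\rho\chi_n$.

\section{The error of the CMM for neutrino billiards\label{Err}}
We measure the error in units of the mean level spacing and introduce two constants of the map,
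\be
\delta_n=\frac{\cA}{4\pi}(k_n^2-q_n^2),\qquad L=\max_{\overline\DD}\left|\frac{w''}{w'}\right|,\qquad \gamma=\frac1{16\pi}\int_\DD\left|\frac{w''}{w'}\right|^2d^2z .
\ee
Averages over levels are written as $\av{a_n}=N^{-1}\sum_{n\le N}a_n$. Let $\mu$ be the normalized Liouville measure of positions in $\Omega$ and unit directions $\bo$, and define
\be
h_+=\frac{\cA}{16\pi}(\bo\cdot\nabla s)^2,\qquad h_-=\frac{\cA}{16\pi}(\bo\wedge\nabla s)^2 .
\ee
Conformal invariance of the Dirichlet integral gives $\int h_\pm\,d\mu=\gamma/2$. A star denotes the infinite-time average along the classical billiard flow, which exists almost everywhere.

\begin{theorem}
\begin{itemize}
\item[(a)] If $w'$ is not constant, then $q_1q_2\cdots q_n<k_1k_2\cdots k_n$ for every $n$.
\item[(b)] $|\delta_n|\le CL^2$ for every $n$, where $C$ depends only on an upper bound for $L$.
\item[(c)] $\lim_{N\to\infty}\av{\delta_n}=\gamma$.
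\item[(d)] The deviations from the mean satisfy
\be
\limsup_{N\to\infty}\av{|\delta_n-\gamma|}\le\int\Big(|h_+^*-\gamma/2|+3|h_-^*-\gamma/2|\Big)d\mu .
\label{Dev}
\ee
The right-hand side vanishes if the billiard flow is ergodic.
\item[(e)] The residuals $\|(H-q_n)\tilde\psi_n\|$ are bounded, and $\lim_{N\to\infty}\av{\|(H-q_n)\tilde\psi_n\|^2}=8\pi\gamma/\cA$.
\end{itemize}
\end{theorem}

Since $\gamma>0$ unless $w'$ is constant, (b) and (c) show that a positive fraction of all levels is too low by at least $\gamma/2$ mean spacings. In particular, the bound in (b) cannot be replaced by one that decays with $n$. Part (e) gives the size of the violation of the Dirac equation that, as noted in Ref.~\cite{Dietz}, remains once the BC has been restored.

The proof passes through an intermediate problem. Let $1/p_1\ge1/p_2\ge\dots$ be the nonzero eigenvalues of $X_0=\rho^{1/2}K\rho^{1/2}\ge0$. The $p_n$ are the levels of the projected Dirac equation $D\phi=pP\rho\phi$, $\phi\in P\cH$.

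\subsection{Proof of the strict inequality}
By Eq.~(\ref{Cov}),
\be
H^{-1}=X_0-\rho^{1/2}|D|^{-1}Q\rho^{1/2}\le X_0,
\label{Inv}
\ee
so $p_n\le k_n$. The operator $\rho K=\rho^{1/2}X_0\rho^{-1/2}$ has eigenvalues $1/p_n$ and singular values $1/q_n$. For a compact operator, the product of the $n$ largest moduli of eigenvalues is at most that of the $n$ largest singular values~\cite{Weyl}. Hence $q_1\cdots q_n\le p_1\cdots p_n$, and it suffices to show that $p_1<k_1$.

Suppose that $p_1=k_1$, and let $D\phi=k_1\rho\phi$ with $\phi\neq0$. The expectation of Eq.~(\ref{Inv}) in $\rho^{1/2}\phi$ forces $Q\rho\phi=0$. Thus $\zeta=\rho\phi$ lies in $P\cH\cap\dom D$, where the quadratic form of $D-p_1\rho$ is nonnegative. We have $(D-k_1\rho)\zeta=[D,\rho]\phi$. The number $\langle\zeta,(D-k_1\rho)\zeta\rangle$ is real, and by Eq.~(\ref{Comm}) it is also purely imaginary, so it vanishes. Therefore $P(D-k_1\rho)\zeta=0$, and
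\be
[D,\rho]\phi=Q(D-k_1\rho)\zeta=-k_1Q\rho^2\phi\in\dom D .
\ee
So $(\bs\cdot\nabla_z\rho)\phi$ obeys the BC of the disk, which reads $(\bs\cdot\boldsymbol t)\phi=\phi$ with $\boldsymbol t$ the unit tangent. The normal component of $\bs$ anticommutes with $\bs\cdot\boldsymbol t$. It follows that $(\partial_r\rho)\phi=0$ on the circle.

If $\phi$ vanished on an arc, the corresponding eigenspinor on $\Omega$ could be continued by zero across $\partial\Omega$ as a solution of the free Dirac equation. Such solutions are real analytic, so it would vanish identically. Hence $\partial_rs=0$ on the whole circle. Since $s$ is harmonic, it is constant, and so is $w'$. This proves (a).

\subsection{Auxiliary estimates}
The statements of the theorem are scale covariant, so we take $|w'(0)|=1$. Then $e^{-L}\le\rho\le e^L$ and $\|V\|\le CL$. Here and below $C$ depends only on an upper bound for $L$. We consider sequences of levels $\lambda_n$ with $e^{-L}\kappa_n\le\lambda_n\le e^L\kappa_n$. The index $n$ is usually dropped, and $o(1)$ refers to $n\to\infty$.

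A scalar function $f$ couples positive to negative energies through
\be
\Gamma_f=QfP .
\ee
The first lemma says that this coupling is of order $1/\lambda$. The three lemmas of this subsection are proved in the Appendix.

\begin{lemma}\label{L1}
(i) For smooth $f$ the operator $\Gamma_f$ is compact. Let $M$ act on $\cH$ or on $P\cH\oplus P\cH$. Suppose that $M$ and $M^{-1}$ preserve $\dom D$ and that $M$, $M^{-1}$ and $[D,M]$ have norms at most $C$. If $D\phi=\lambda M\phi$ and $\|\phi\|\le C$, then
\be
\|\lambda\Gamma_{F(s)}\phi\|\le CL\max|F'(s)| .
\label{Hank}
\ee
(ii) For all $\zeta\in\dom D$,
\begin{align}
\|\zeta\|&\le C\big(\lambda^{-1}\|P(D+\lambda\rho)\zeta\|+\|Q\zeta\|\big),\label{CoP}\\
\|\zeta\|&\le C\big(\lambda^{-1}\|Q(D-\lambda\rho)\zeta\|+\|P\zeta\|\big).\label{CoQ}
\end{align}
\end{lemma}

Next we identify the leading term in Eq.~(\ref{Hank}). Let $u_n\in\dom H$ be such that $\|u_n\|$ and $\|(H-\lambda_n)u_n\|$ are bounded. Fix a cutoff $\beta\in C_c^\infty(\Omega)$ with $0\le\beta\le1$. Let $\pi_\pm=(1\pm\bs\cdot\bo)/2$, with $\bo$ the direction of the momentum, be the projections onto positive and negative energies of the free Dirac operator in the plane. We define
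\be
y_\pm=\beta\pi_\pm\beta Vu .
\ee
For vectors or numbers we write
\be
a\simeq b\quad\text{if}\quad\|a-b\|\le C\|(1-\beta^2)u\|+o(1).
\ee
The constant is independent of $\beta$, whereas the $o(1)$ may depend on it. For example, $Vu\simeq y_++y_-$.

\begin{lemma}\label{L2}
(i) The vectors $(H\mp\lambda)y_\pm$ are bounded in $n$. For every smooth scalar $f$, the vectors $Qfy_+$, $Pfy_-$ and $\lambda^{-1}(D\mp\lambda\rho)fy_\pm$ are $o(1)$. In particular $\langle y_+,y_-\rangle=o(1)$.

(ii) Let $\phi_n$ be a sequence as in Lemma~\ref{L1}(i) that converges weakly to zero, or one of its two components. If $\phi=\rho^{-c}u+o(1)$ with a constant $c\in[0,1]$, then
\be
\lambda\Gamma_{F(s)}\phi\simeq iF'(s)\rho^{-c}y_- .
\label{Lead}
\ee
\end{lemma}

The last lemma evaluates averages over levels. Let $B$ be a self-adjoint classical pseudodifferential operator of order zero whose kernel has compact support in $\Omega\times\Omega$. If $\sigma_B$ is its principal symbol, we put $b=\mathrm{tr}(\sigma_B\pi_+)$ and $\bar b=\int b\,d\mu$. We denote by $\Pi$ the projection onto the positive spectrum of $H$.

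\begin{lemma}\label{L3}
Suppose that $u_n\in\dom H$ differs by $o(1)$ from an orthonormal sequence, that $\|(H-\lambda_n)u_n\|$ is bounded, and that $\lambda_n/k_n\to1$. Then
\be
\av{\langle u_n,Bu_n\rangle}\to\bar b,\qquad\av{\|(1-\beta^2)u_n\|^2}\to\int(1-\beta^2)^2d\mu .
\label{LW}
\ee
If in addition $\av{\|\Pi(H-\lambda_n)u_n\|}\to0$, then
\be
\limsup_{N\to\infty}\av{|\langle u_n,Bu_n\rangle-\bar b|}\le\int|b^*-\bar b|\,d\mu .
\label{QE}
\ee
\end{lemma}

We now connect $p_n$ with $k_n$ and with $q_n$ by two analytic families of compact self-adjoint operators. By analytic perturbation theory~\cite{Kato}, each ordered level is continuous and piecewise analytic in the parameter. Outside a countable set of parameters, the Hellmann--Feynman formula holds for all $n$ and every normalized eigenvector.

\subsection{From the projected problem to the neutrino billiard}
For $0\le\tau\le1$ let
\be
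\rho_\tau=\rho-(1-\tau)(\Gamma_\rho+\Gamma_\rho^\dagger)=\frac{1+\tau}2\rho+\frac{1-\tau}2(P-Q)\rho(P-Q).
\ee
Then $e^{-L}\le\rho_\tau\le e^L$ and $\|[D,\rho_\tau]\|\le CL$. A Neumann series shows that $\rho_\tau^{-1}$ preserves $\dom D$. Let $\lambda_n(\tau)$ be the positive levels of
\be
D\phi=\lambda\rho_\tau\phi,
\label{PathB}
\ee
with the $\rho_\tau^{1/2}\phi_n$ orthonormal. Their reciprocals are eigenvalues of $\rho_\tau^{1/2}D^{-1}\rho_\tau^{1/2}$, and $\lambda_n(0)=p_n$, $\lambda_n(1)=k_n$.

The Hellmann--Feynman formula and the $Q$ component of Eq.~(\ref{PathB}) read
\be
\frac{d\lambda^2}{d\tau}=-4\Re\langle\lambda Q\phi,\lambda\Gamma_\rho\phi\rangle,\qquad Q(D-\lambda\rho)Q\phi=\tau\lambda\Gamma_\rho\phi .
\label{HFB}
\ee
Lemma~\ref{L1} with $M=\rho_\tau$ gives $\|\lambda\Gamma_\rho\phi\|\le CL$. Equation~(\ref{CoQ}) with $\zeta=Q\phi$ then gives $\|\lambda Q\phi\|\le CL$. Therefore
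\be
|d\lambda^2/d\tau|\le CL^2 .
\label{BdB}
\ee

Put $u=\rho^{1/2}\phi$. Since $\rho_\tau-\rho$ is compact, so is $\rho_\tau^{1/2}-\rho^{1/2}$. Thus $u_n$ differs by $o(1)$ from an orthonormal sequence. Moreover,
\be
(H-\lambda)u=-(1-\tau)\rho^{-1/2}\big(\lambda\Gamma_\rho\phi+\lambda P\rho Q\phi\big)
\label{ResB0}
\ee
is bounded, so Lemma~\ref{L2} applies and yields $\lambda\Gamma_\rho\phi\simeq i\rho^{1/2}y_-$. Consider $\zeta=\lambda Q\phi+\frac{i\tau}2\rho^{-1/2}y_-$. By Lemma~\ref{L2}(i) and Eq.~(\ref{HFB}), $P\zeta=o(1)$ and
\be
\lambda^{-1}Q(D-\lambda\rho)\zeta=\tau\lambda\Gamma_\rho\phi-i\tau\rho^{1/2}y_-+o(1)\simeq0 .
\ee
Equation~(\ref{CoQ}) gives $\zeta\simeq0$. Substituting $\lambda Q\phi\simeq-\frac{i\tau}2\rho^{-1/2}y_-$ in Eqs.~(\ref{HFB}) and~(\ref{ResB0}), we obtain
\be
\frac{d\lambda^2}{d\tau}\simeq2\tau\|y_-\|^2,\qquad(H-\lambda)u\simeq-i(1-\tau)y_- .
\label{ResB}
\ee

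\subsection{From the projected problem to the CMM}
For $0\le t\le1$ let $1/\lambda_n(t)$ be the singular values of
\be
X_t=\rho^{(1+t)/2}K\rho^{(1-t)/2},
\ee
so that now $\lambda_n(0)=p_n$ and $\lambda_n(1)=q_n$. Choose orthonormal sequences $u_n$ and $v_n$ with $X_tv=u/\lambda$ and $X_t^\dagger u=v/\lambda$. The spinors $\chi=\rho^{-(1+t)/2}u$ and $\eta=\rho^{-(1-t)/2}v$ lie in $P\cH\cap\dom D$ and solve
\be
D\chi=\lambda P\rho^{1-t}\eta,\qquad D\eta=\lambda P\rho^{1+t}\chi .
\label{PathA}
\ee
At $t=1$, $\chi$ is the CMM eigenfunction and $u=\tilde\psi$.

Lemma~\ref{L1} applies to the pair $(\chi,\eta)$, with $M$ the off-diagonal matrix whose entries are $P\rho^{1\mp t}P$. Indeed, these entries are bounded below on $P\cH$ and have bounded commutators with $D$, so their inverses preserve the domain by a Neumann series.

We insert $P=1-Q$ in Eq.~(\ref{PathA}) and use $\rho^{t/2}H\rho^{-t/2}=H+itV$. This gives
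\begin{align}
(H+itV)u&=\lambda v-g_1,&g_1&=\rho^{-(1-t)/2}\lambda\Gamma_{\rho^{1-t}}\eta,\label{Eu}\\
(H-itV)v&=\lambda u-g_2,&g_2&=\rho^{-(1+t)/2}\lambda\Gamma_{\rho^{1+t}}\chi,\label{Ev}
\end{align}
with $\|g_{1,2}\|\le CL$. The difference $\xi=u-v$ satisfies
\be
(H+\lambda)\xi=-itV(u+v)-g_1+g_2,\qquad Q\rho^{-1/2}\xi=\Gamma_{\rho^{t/2}}\chi-\Gamma_{\rho^{-t/2}}\eta .
\label{Xi}
\ee
Equation~(\ref{CoP}) with $\zeta=\rho^{-1/2}\xi$, together with Eq.~(\ref{Hank}), gives $\|\lambda\xi\|\le CL$. Hence
\be
(H-\lambda)u=-itVu-\lambda\xi-g_1
\label{ResA0}
\ee
is bounded as well.

Since $dX_t/dt=(sX_t-X_ts)/2$, the Hellmann--Feynman formula is
\be
\frac{d\lambda^2}{dt}=-\lambda^2\big(\langle u,su\rangle-\langle v,sv\rangle\big).
\ee
The two terms nearly cancel. To see this we eliminate $\lambda u$ and $\lambda v$ with Eqs.~(\ref{Eu}) and~(\ref{Ev}). Because $V$ commutes with $s$ and $[s,H]=2iV$,
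\be
\lambda\big(\langle u,su\rangle-\langle v,sv\rangle\big)=2i\langle Vu,v\rangle+\langle su,g_2\rangle-\langle g_1,sv\rangle .
\ee
We take the real part. As $\langle Vu,u\rangle$ is real, $v$ may be replaced by $-\xi$ in the first term. In the other two terms $g_{1,2}$ contain the projection $Q$, which turns $s\chi$ and $s\eta$ into $\Gamma_s\chi$ and $\Gamma_s\eta$. The result is the exact identity
\be
\frac{d\lambda^2}{dt}=-2\Im\langle Vu,\lambda\xi\rangle-\Re\langle\lambda\Gamma_s\chi,\lambda\Gamma_{\rho^{1+t}}\chi\rangle+\Re\langle\lambda\Gamma_s\eta,\lambda\Gamma_{\rho^{1-t}}\eta\rangle .
\label{HFA}
\ee
Each vector on the right has norm at most $CL$, so that
\be
|d\lambda^2/dt|\le CL^2 .
\label{BdA}
\ee
Integrating Eqs.~(\ref{BdB}) and~(\ref{BdA}) and using $\cA\le\pi e^{2L}$ proves (b).

Since $v=u+o(1)$, Lemma~\ref{L2} applies to $\chi$ with $c=(1+t)/2$ and to $\eta$ with $c=(1-t)/2$. It gives $g_1\simeq i(1-t)y_-$ and $g_2\simeq i(1+t)y_-$. Equation~(\ref{Xi}) becomes
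\be
(H+\lambda)\xi\simeq-2ity_+,\qquad\lambda Q\rho^{-1/2}\xi\simeq it\rho^{-1/2}y_- .
\ee
For $\zeta=\rho^{-1/2}[\lambda\xi-it(y_--y_+)]$, these relations and Lemma~\ref{L2}(i) give $\lambda^{-1}(D+\lambda\rho)\zeta\simeq0$ and $Q\zeta\simeq0$. By Eq.~(\ref{CoP}), therefore,
\be
\lambda\xi\simeq it(y_--y_+).
\ee
The three terms of Eq.~(\ref{HFA}) are thus, in the sense of $\simeq$, equal to $2t(\|y_+\|^2-\|y_-\|^2)$, $-(1+t)\|y_-\|^2$ and $(1-t)\|y_-\|^2$. Together with Eq.~(\ref{ResA0}) we obtain
\be
\frac{d\lambda^2}{dt}\simeq2t\|y_+\|^2-4t\|y_-\|^2,\qquad(H-\lambda)u\simeq-i(1+t)y_- .
\label{ResA}
\ee

\subsection{Averages over the spectrum}
Fix a value of $\tau$ or $t$. Equations~(\ref{BdB}) and~(\ref{BdA}) imply $\lambda_n/k_n\to1$, so Eq.~(\ref{LW}) holds for the corresponding $u_n$. In particular, the averaged error of a relation $\simeq$ tends to zero if first $N\to\infty$ and then $\beta\to1$ pointwise.

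By Lemma~\ref{L2}(i), $\Pi y_-=o(1)$. The second relations in Eqs.~(\ref{ResB}) and~(\ref{ResA}) therefore give $\av{\|\Pi(H-\lambda_n)u_n\|}\to0$, so Eq.~(\ref{QE}) holds too.

The number $(\cA/4\pi)\|y_\pm\|^2$ is the expectation in $u$ of an operator $B$ with principal symbol $(\cA/4\pi)\beta^4V\pi_\pm V$. Since
\be
\mathrm{tr}(V\pi_+V\pi_+)=\tfrac14(\bo\cdot\nabla s)^2,\qquad\mathrm{tr}(V\pi_-V\pi_+)=\tfrac14(\bo\wedge\nabla s)^2,
\ee
its function $b$ is $\beta^4h_\pm$. Letting $\beta\to1$, we find for almost all $\tau$ and $t$
\be
\frac{\cA}{4\pi}\av{\frac{d\lambda_n^2}{d\tau}}\to\tau\gamma,\qquad\frac{\cA}{4\pi}\av{\frac{d\lambda_n^2}{dt}}\to-t\gamma .
\label{Means}
\ee
Now
\be
\delta_n=\frac{\cA}{4\pi}\int_0^1\frac{d\lambda_n^2}{d\tau}\,d\tau-\frac{\cA}{4\pi}\int_0^1\frac{d\lambda_n^2}{dt}\,dt,
\ee
and the integrands are uniformly bounded. Dominated convergence gives $\av{\delta_n}\to\gamma/2+\gamma/2$, which is (c).

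Put $d_\pm=\int|h_\pm^*-\gamma/2|\,d\mu$. We use Eq.~(\ref{QE}) and the fact that time averaging is a contraction in $L^1(\mu)$. The mean absolute deviations from the limits~(\ref{Means}) then have upper limits at most $2\tau d_-$ and $2td_++4td_-$, respectively. Integration with Fatou's lemma gives $d_++3d_-$, which is (d).

Finally, at $t=1$ Eq.~(\ref{ResA}) reads $(H-q)\tilde\psi\simeq-2iy_-$. The mean square of this vector tends to $4\,(4\pi/\cA)(\gamma/2)=8\pi\gamma/\cA$. This proves (e) and completes the proof of the theorem.

\section{Consequences for the Weyl formula, the spectral statistics and the Africa billiard\label{Appl}}
Let $N_q(E)$ and $N_k(E)$ count the $q_n^2$ and the $k_n^2$ below $E$. By (b) and the Weyl law,
\be
\int_0^E(N_q-N_k)\,dE'=\sum_{k_n^2\le E}(k_n^2-q_n^2)+o(E),
\ee
because only $o(E)$ levels lie within a bounded distance of $E$. With (c) this yields
\be
\lim_{E\to\infty}\frac1E\int_0^E(N_q-N_k)\,dE'=\gamma .
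\ee
The smoothed counting function of the CMM is thus that of the NB plus the constant $\gamma$. An additional perimeter term would make this average grow like $E^{1/2}$. The perimeter term fitted in Ref.~\cite{Dietz}, with a finite basis and over a finite range, therefore cannot persist in the asymptotics of the converged levels $q_n$.

If the flow is ergodic, (d) gives $\av{|\delta_{n+1}-\delta_n|}\to0$. The averages of any bounded Lipschitz function of finitely many consecutive unfolded spacings then differ by $o(1)$ between the CMM and the NB. In this case the spacing distribution cannot reveal the failure of the method, as anticipated in Ref.~\cite{Dietz}.

To our knowledge, ergodicity has not been proved for the Africa shape or any other polynomial shape in our class. Equation~(\ref{Dev}) does not require it. If one ergodic component has measure $1-\varepsilon$, then $d_\pm\le2\varepsilon\max h_\pm$, and the right-hand side is at most $(\varepsilon\cA/2\pi)\max|w''/w'^2|^2$.

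For polynomial maps $\gamma$ is elementary. If $\ln w'=\sum_mg_mz^m$, then $\gamma=\frac1{16}\sum_mm|g_m|^2$. For $w'=w'(0)\prod_j(1-z_jz)$ this sums to
\be
\gamma=-\frac1{16}\ln\prod_{j,l}(1-z_j\bar z_l).
\ee
For $w'\propto1+b_1z+b_2z^2$ the product equals $(1-|b_2|^2)^2-|b_1-\bar b_1b_2|^2$. The Africa family $w\propto z+az^2+ae^{i\pi/3}z^3$ of Refs.~\cite{BR,Dietz} therefore has
\be
\gamma=-\frac1{16}\ln\Big[(1-9a^2)^2-4a^2(1-3a+9a^2)\Big].
\ee
At the values $a=0.1$, $0.125$ and $0.2$ used in Ref.~\cite{Dietz}, this is $0.014$, $0.023$ and $0.078$. The mean error is less than a tenth of a spacing, which is consistent with the close but imperfect agreement reported there.

For $w=z+az^2$ we get $\gamma=-\frac1{16}\ln(1-4a^2)$, which diverges as the cardioid $a=1/2$ is approached. The error also depends on the map and not just on the shape. The image of $w=z/(1-az)$, $0<a<1$, is a disk, yet $\gamma=-\frac14\ln(1-a^2)>0$.

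\subsection{A conformal-map method that converges to the neutrino billiard}
The known covariance~(\ref{Cov}) shows how to remove the error. One adds the negative-energy states $\sigma_x\bar\Phi_j$, with eigenvalues $-\kappa_j$, to the basis and replaces Eq.~(\ref{CMM}) by
\be
\kappa_jc_j=k\sum_{|\kappa_l|\le\Lambda}\langle\Phi_j,|w'|\Phi_l\rangle\,c_l,\qquad|\kappa_j|\le\Lambda,
\ee
where the indices now run over both signs of the energy. The spinor on $\Omega$ is recovered from $\phi=\sum c_j\Phi_j$ with Eq.~(\ref{Spin}) and obeys the BC exactly.

The values $1/k$ are the nonzero eigenvalues of $\rho^{1/2}D^{-1}\mathbf 1_{|D|\le\Lambda}\rho^{1/2}$. This operator differs from $H^{-1}$ by at most $\max|w'|/\Lambda$ in norm. By the min-max principle, the $n$th positive solution satisfies $|1/k_n^{(\Lambda)}-1/k_n|\le\max|w'|/\Lambda$. All levels thus converge, and no spurious ones survive.

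\section{Conclusions}
The CMM of Ref.~\cite{Xu} departs from the NB in two ways. It omits the negative-energy states of the disk, and it computes singular values in place of eigenvalues. By Eq.~(\ref{Means}) each departure lowers the levels on average by $\gamma/2$ mean spacings. The total error does not disappear in the semiclassical limit for any map with nonconstant $w'$, which extends the conclusion of Ref.~\cite{Dietz} to a proof for the eigenvalues themselves. The error does not grow either, and for ergodic dynamics it amounts to a rigid shift of almost all levels. We have not computed the constant in (b), and the proof does not cover massive NBs or boundaries with corners.

\appendix
\section{Technical details}
\subsection{Proof of Lemma~\ref{L1}}
(i) Differentiate $e^{xD/\lambda}QfPe^{-xD/\lambda}$ with respect to $x$ and integrate from $0$ to $\infty$. Since $|D|\ge\kappa_1>0$,
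\be
\lambda\Gamma_f=-\int_0^\infty e^{xD/\lambda}Q\,[D,f]\,e^{-xD/\lambda}P\,dx .
\label{Int}
\ee
The integrand is compact for $x>0$ and its norm is integrable, so $\Gamma_f$ is compact.

Let $R_j=[M^{-j},D]$ for $j=1,2$, so that $\|R_j\|\le C$. The eigenvalue equation gives $\lambda M^{1-j}\phi=DM^{-j}\phi+R_j\phi$. Using this for $j=1$ and then for $j=2$, we get
\be
e^{-xD/\lambda}P\phi=e^{-xD/\lambda}P\left(\frac{D^2}{\lambda^2}M^{-2}\phi+\frac D{\lambda^2}R_2\phi+\frac1\lambda R_1\phi\right),
\ee
where the powers of $D$ are combined with the exponential. The first term has norm at most $C/x^2$. For $x\ge1$ the second has norm at most $C\lambda^{-1}\|e^{-xD/2\lambda}PR_2\phi\|$. Hence for $T\ge1$
\be
\int_T^\infty\|e^{-xD/\lambda}P\phi\|\,dx\le\frac CT+C\sum_{j=1}^2\int_0^\infty\|e^{-xD}PR_j\phi\|\,dx .
\label{Tail}
\ee
The integrals on the right are at most $C$. Taking $T=1$ and using Eqs.~(\ref{Int}) and~(\ref{Comm}) proves Eq.~(\ref{Hank}). If $\phi_n$ converges weakly to zero, these integrals are $o(1)$, by compactness of $e^{-xD}P$ and dominated convergence.

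(ii) Since $D\ge0$ on $P\cH$,
\be
\Re\langle P\zeta,(D+\lambda\rho)\zeta\rangle\ge\lambda e^{-L}\|P\zeta\|^2-\lambda e^L\|P\zeta\|\,\|Q\zeta\| .
\ee
This gives Eq.~(\ref{CoP}). Replacing $D$ by $-D$ gives Eq.~(\ref{CoQ}).

\subsection{Proof of Lemma~\ref{L2}}
(i) Let $H_0$ be the free Dirac operator in the plane, and let $\beta_1\in C_c^\infty(\Omega)$ equal $1$ on the support of $\beta$. Then $(H_0-\lambda)\beta_1u$ is bounded. By the spectral theorem, so is $(|H_0|-\lambda)\beta_1u$.

The commutator of $|H_0|=\sqrt{-\Delta}$ with the smooth compactly supported matrix $\beta V$ is bounded, because $\big||\boldsymbol p|-|\boldsymbol p'|\big|\le|\boldsymbol p-\boldsymbol p'|$ in the momentum representation. Thus $(|H_0|-\lambda)\beta Vu$ is bounded, and so is
\be
(H\mp\lambda)y_\pm=[H,\beta]\pi_\pm\beta Vu\pm\beta\pi_\pm(|H_0|-\lambda)\beta Vu .
\ee

Let $y_n$ be any bounded sequence with $(H\mp\lambda)y$ bounded. By Eq.~(\ref{Cov}), $(D\mp\lambda\rho)fy$ is bounded for every smooth scalar $f$. We claim that
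\be
G(D/\lambda)fy=G(\pm\rho)fy+o(1)
\label{FC}
\ee
for every bounded function $G$ on $\mathbb R$ that is continuous away from $0$.

For $G(x)=(x-\nu)^{-1}$ with nonreal $\nu$, the claim follows from $(D/\lambda-\nu)(\pm\rho-\nu)^{-1}fy=fy+o(1)$. Linear combinations of these functions are dense in $C_0(\mathbb R)$, so it holds for $G\in C_0(\mathbb R)$. For general $G$ choose $G_0\in C_c(\mathbb R\setminus\{0\})$ equal to $1$ on the range of $\pm\rho$. Then $fy=G_0(D/\lambda)fy+o(1)$, and the claim for $GG_0$ gives that for $G$. Taking for $G$ the indicator of a half-line completes the proof of (i).

(ii) Fix $x>0$. Equation~(\ref{FC}) with $y=u$ gives $e^{-xD/\lambda}P\phi=e^{-x\rho}\rho^{-c}u+o(1)$. We apply $[D,F(s)]=-2i\rho F'(s)V$ and decompose
\be
Vu=y_++y_-+(1-\beta^2)Vu .
\ee
By Eq.~(\ref{FC}), up to $o(1)$, the operator $e^{xD/\lambda}Q$ annihilates the part containing $y_+$ and multiplies the part containing $y_-$ by $e^{-x\rho}$. The third part has norm at most $C\exp(-xe^{-L})\|(1-\beta^2)u\|$, which is integrable in $x$.

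In Eq.~(\ref{Int}) we now use dominated convergence on $[0,T]$ and Eq.~(\ref{Tail}) on $[T,\infty)$, and let $T\to\infty$. This gives
\be
\lambda\Gamma_{F(s)}\phi\simeq2i\int_0^\infty\rho e^{-2x\rho}\,dx\;F'(s)\rho^{-c}y_-=iF'(s)\rho^{-c}y_- .
\ee

\subsection{Proof of Lemma~\ref{L3}}
We use the standard pseudodifferential calculus~\cite{Zworski}, and only in the interior of the billiard.

{\it Mean values.} Let $G$ be a Schwartz function whose Fourier transform has compact support. A free Dirac wave that starts in a compact subset of $\Omega$ does not reach the boundary for a short time. Hence $G(H/\Lambda)B=G(H_0/\Lambda)B$ for large $\Lambda$, and
\be
\Lambda^{-2}\,\mathrm{Tr}\,[G(H/\Lambda)B]\to(2\pi)^{-2}\int\mathrm{tr}\,[G(\bs\cdot\boldsymbol p)\sigma_B]\,d^2r\,d^2p .
\ee
We approximate the indicator of $(0,1]$ by such functions. The Weyl law bounds the resulting error in trace norm. It follows that $N^{-1}\mathrm{Tr}(\Pi_NB)\to\bar b$, where $\Pi_N$ projects onto the first $N$ positive-energy eigenstates of $H$.

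Let $e_n=u_n+o(1)$ be orthonormal, and let $\Pi_N'$ project onto the span of $e_1,\dots,e_N$. Fix $\varepsilon>0$. For $\varepsilon N\le n\le(1-\varepsilon)N$, the distance of $\lambda_n$ from all eigenvalues of $H$ other than $k_1,\dots,k_N$ tends to infinity with $N$. Thus $\|(1-\Pi_N)e_n\|\to0$ uniformly in this range. As $\varepsilon$ is arbitrary,
\be
\mathrm{Tr}(\Pi_N-\Pi_N')^2=2\sum_{n\le N}\|(1-\Pi_N)e_n\|^2=o(N).
\ee
The difference $\Pi_N-\Pi_N'$ has rank at most $2N$, so its trace norm is $o(N)$. This proves the first limit in Eq.~(\ref{LW}). The second is the case $B=(1-\beta^2)^2-1$.

{\it A limiting density.} Since $\|(1-\Pi)u_n\|=O(1/\lambda_n)$, we may replace $u_n$ by $\Pi u_n$. The residuals $r_n=(H-\lambda_n)u_n$ then satisfy $\av{\|r_n\|}\to0$.

Let $\epsilon_n=\pm1$ be arbitrary signs. From any sequence of values of $N$ we can extract a subsequence along which $\av{\epsilon_n\langle u_n,Bu_n\rangle}$ converges for all $B$. Compact operators do not contribute to the limit, because $u_n$ converges weakly to zero. Also $\pi_-\beta u_n=o(1)$ for every cutoff $\beta$. So the limit depends only on $b$.

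If $B$ is scalar and $b\ge0$, then $B$ is positive up to a compact operator, and by Eq.~(\ref{LW}) the limit has modulus at most $\bar b$. Therefore
\be
\av{\epsilon_n\langle u_n,Bu_n\rangle}\to\int mb\,d\mu\qquad\text{with }|m|\le1 .
\label{Dens}
\ee
By the second limit in Eq.~(\ref{LW}), also $\av{\epsilon_n}\to\int m\,d\mu$.

{\it Invariance in the interior.} Let $X$ denote the derivative along the free motion. For scalar $B$, the operator $i[H,B]$ has order zero and principal symbol $\bs\cdot\nabla b$. Its expectation in $u_n$ is $O(\|r_n\|)$. Thus $\int m\,Xb\,d\mu=0$, which means that $m$ is constant along almost every chord.

{\it Invariance at the boundary.} We work on the disk, with polar angle $\varphi$, and put $\phi=\rho^{-1/2}u$. For fixed real $\nu$ and $\vartheta=\nu/\lambda$, the rotation
\be
(R\phi)(z)=\mathrm{diag}(e^{i\vartheta/2},e^{-i\vartheta/2})\,\phi(e^{i\vartheta}z)
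\ee
preserves $\dom D$ and commutes with $D$. Hence for every scalar $f\in C^\infty(\overline\DD)$
\be
i[D-\lambda\rho,fR]=(\bs\cdot\nabla_zf+i\nu f\partial_\varphi\rho)R+O(1/\lambda),
\label{Rot}
\ee
and the expectation of the left-hand side in $\phi$ is $O(\|r_n\|)$.

The operator on the right is uniformly bounded. Inserting $\beta^2$ in front of it therefore changes its expectation by $O(\|(1-\beta^2)u\|)$. In the interior and at bounded momenta $\boldsymbol p$, $R$ is a semiclassical pseudodifferential operator with parameter $1/\lambda$ and symbol $e^{i\nu\ell}$, where $\ell=z\wedge\boldsymbol p$. The spinor $\phi$ is concentrated on $|\boldsymbol p|=\rho$. There $\ell$ is a function of position and direction, and Hamilton's equations for $|\boldsymbol p|/\rho$ give $X\ell=\rho^{-1}\partial_\varphi\rho$. So Eq.~(\ref{Dens}) applies to the cut-off operator. Letting $\beta\to1$, we obtain
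\be
\int m\,X(fe^{i\nu\ell})\,d\mu=0 .
\ee

We integrate this along each chord. On the boundary $\ell/\rho$ is the sine of the angle of incidence. Thus $\ell$ is conserved at a reflection, and the Liouville measure is proportional to $d\varphi\,d\ell$ times the length element of the chord. Let $m_{\rm in}(\varphi,\ell)$ and $m_{\rm out}(\varphi,\ell)$ be the values of $m$ on the arriving and on the departing chord. Then
\be
\int f(e^{i\varphi})e^{i\nu\ell}\,(m_{\rm in}-m_{\rm out})\,d\varphi\,d\ell=0
\ee
for all $f$ and $\nu$. Hence $m_{\rm in}=m_{\rm out}$ almost everywhere, and $m$ is invariant under the billiard flow.

Finally, choose $\epsilon_n$ to be the sign of $\langle u_n,Bu_n\rangle-\bar b$, and start from a sequence of $N$ that attains the upper limit in Eq.~(\ref{QE}). By the invariance of $m$, this upper limit equals
\be
\int m(b-\bar b)\,d\mu=\int m(b^*-\bar b)\,d\mu\le\int|b^*-\bar b|\,d\mu .
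\ee

\end{document}
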